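# Generalized PT symmetry without an eigenbasis: sharp conditions and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostafazadeh proved that a diagonalizable pseudo-Hermitian operator with discrete spectrum has generalized PT and CPT symmetries. We prove this with no spectral hypothesis when the metric has one negative square, and under a condition on eigenvectors alone when it has finitely many. We determine exactly which metrics force PT symmetry. For arbitrary metrics we extend the theorem to operators that combine continuous spectrum with Jordan structure, and we give counterexamples immediately beyond that class. In particular, weak pseudo-Hermiticity is strictly weaker than pseudo-Hermiticity, and an invertible operator similar to its adjoint need not be a product of two self-adjoint operators.

## 1. Introduction

Hilbert spaces are complex and separable, and inner products are linear in the first variable. For a closed densely defined operator H, consider four properties:

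- **(W)** YHY⁻¹ = H\* for a bounded linear bijection Y (weak pseudo-Hermiticity).
- **(P)** The same holds with Y = Y\* (pseudo-Hermiticity).
- **(A)** YHY⁻¹ = H for a bounded antilinear bijection Y (antilinear symmetry).
- **(X)** The same holds with Y² = I (generalized PT symmetry).

We call Y a *witness* of the property. All four properties are similarity invariants. Clearly (P) ⇒ (W) and (X) ⇒ (A).

We say that H has a *PT structure* if, for some equivalent inner product, there are a unitary involution 𝒫 and an antiunitary involution 𝒯 with

$$\mathcal{PT}=\mathcal{TP},\qquad \mathcal PH\mathcal P=H^*=\mathcal TH\mathcal T .$$

This implies all four properties.

### Previous results

The main theorem of Mostafazadeh [1] gives involutions 𝒞, 𝒫𝒯 and 𝒞𝒫𝒯 commuting with any diagonalizable pseudo-Hermitian operator with discrete spectrum. As made explicit in [4], "diagonalizable" means that the eigenvectors form a Riesz basis.

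Scolarici and Solombrino [2] extended the equivalence (P) ⇔ (X) to operators with a Riesz basis of Jordan chains and finite algebraic multiplicities. The operator 𝒞 for this class is treated in [3]. İnce, Mermer and Mostafazadeh [4] gave a new proof in 2025.

Siegl [5] extended the equivalence between pseudo-Hermiticity and antilinear symmetry to spectral operators of scalar type. He also showed that it fails for general bounded operators, using examples with residual spectrum.

Mostafazadeh [6] asked whether (W) is weaker than (P). He proved (P) whenever a witness Y of (W) exists for which the spectrum of Y⁻¹Y\* omits a point of the unit circle. Earlier, Radjavi and Williams [7] showed that a matrix is a product of two self-adjoint matrices exactly when it is similar to its adjoint, and raised the corresponding problem in infinite dimensions. I know of no earlier example satisfying (W) but not (P).

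### New results

A *metric* is a bounded invertible self-adjoint operator η. Put [x,y] = ⟨ηx,y⟩, and let κ₊ and κ₋ be the dimensions of the positive and negative spectral subspaces of η. We call H *η-self-adjoint* if ηHη⁻¹ = H\*. A *conjugation* is a bounded antilinear involution X with [Xx,Xy] = [y,x]. Write $L_\lambda=\bigcup_j\ker(H-\lambda)^j$, and use ⊥ for orthogonality with respect to [·,·].

**Theorem 1.**

(a) Let κ₋ < ∞ and let H be η-self-adjoint, possibly unbounded. Suppose that

$$\dim\big(\ker(H-\lambda)\cap L_\lambda^{\perp}\big)\le 1\qquad\text{for every real }\lambda. \tag{1}$$

Then H commutes with a conjugation X and has a PT structure with 𝒫𝒯 = X. Let E be the spectral function of H, and let Δ be a bounded interval whose endpoints are not eigenvalues. Then 𝒞 = I − 2E(Δ) and 𝒞𝒫𝒯 are also involutions commuting with H.

(b) For any metric η, the following are equivalent:

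1. Every η-self-adjoint operator commutes with a conjugation.
2. Every compact η-self-adjoint operator satisfies (A).
3. The space is finite-dimensional, or min(κ₊,κ₋) ≤ 1.

Part (a) allows continuous spectrum, incomplete root vectors and unbounded spectral functions. The symmetry is compatible with the *given* metric.

The next theorem has no restriction on the metric. Let $J_k$ be the upper triangular nilpotent Jordan block of size k. Say that H is *of Jordan type* if it is similar to a countable orthogonal sum

$$M=\bigoplus_i\big(S_i\otimes I+B_i\otimes J_{k_i}\big). \tag{2}$$

Here $S_i$ is normal, possibly unbounded, and $B_i$ is bounded, self-adjoint and commutes with the spectral measure of $S_i$. This class contains those for which the equivalence was proved in [1–5].

**Theorem 2.** For H of Jordan type, each of (W), (P), (A), (X) is equivalent to the existence of a PT structure. In that case every Borel function σ: ℝ → {±1} gives a linear involution $\mathcal C_\sigma$ commuting with H, 𝒫 and 𝒯. It acts as σ(λ) on eigenvectors with real eigenvalue λ.

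The class includes every H = S + N where S is similar to a normal operator, N is bounded and commutes with the spectral measure of S, and N² = 0.

The operator 𝒞 of [1] corresponds to σ(Eₙ) = (−1)ⁿ. The exponent 2 in Theorem 2 is sharp: at exponent 3, only the trivial implications survive.

**Theorem 3.** Each of the nine combinations of (W), (P), (A), (X) consistent with (P) ⇒ (W) and (X) ⇒ (A) occurs for an operator H = S + N, where S is self-adjoint with compact resolvent, N is compact and commutes with S, and N³ = 0.

Nor can "Riesz basis" be weakened to "Schauder basis", although the completeness relation of [1] then still holds as a strongly convergent series.

**Theorem 4.** There are operators H₁ and H₂, each with compact resolvent, simple eigenvalues 1, 2, 3, … and a Schauder basis of eigenvectors, such that:

- H₁ satisfies (P) but not (A);
- H₂ satisfies (W) and (X) but not (P).

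**Theorem 5.** There is an invertible operator T, with T − I of trace class, that is similar to T\* but is not a product of two bounded self-adjoint operators.

## 2. Proof of Theorem 1

### Standard facts

When κ₋ < ∞, the space Π with the form [·,·] is a Pontryagin space. We use the following facts [8, 9].

**(K1)** For a closed subspace L, we have $L^{\perp\perp}=L$. The space $L^\circ=L\cap L^\perp$ has dimension at most κ₋, and L/L° is a Pontryagin space. If L° = 0, then $\Pi=L\oplus L^\perp$. Every continuous linear functional on a Pontryagin space has the form [·,v].

**(K2)** A form-preserving linear bijection between dense subspaces of Pontryagin spaces extends to a bounded form-preserving bijection. Passing to the conjugate space gives the antilinear version.

**(K3)** (The Krein–Langer spectral theorem.) A self-adjoint H is reduced by a finite orthogonal decomposition

$$\Pi=\Pi_c\oplus\Pi_h\oplus\bigoplus_{\lambda\in Z}\Pi_\lambda .$$

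The space $\Pi_c$ is finite-dimensional and carries the nonreal spectrum. The space $\Pi_h$ is a Hilbert space. The set Z consists of the real eigenvalues that have a nonpositive eigenvector.

On $\Pi_\lambda$ the operator H is bounded, and $L_\lambda=\ker(H-\lambda)^{2\kappa_-+1}\subset\Pi_\lambda$. There are mutually orthogonal, closed, positive definite, invariant subspaces $K_1,K_2,\ldots$ of $\Pi_\lambda$ whose common orthogonal complement in $\Pi_\lambda$ is $L_\lambda$.

To obtain this form from the spectral function, take small open intervals Δₙ decreasing to {λ}. Put $\Pi_\lambda=E(\Delta_1)\Pi$ and $K_n=(E(\Delta_n)-E(\Delta_{n+1}))\Pi$, and use $\bigcap_nE(\Delta_n)\Pi=L_\lambda$ [9, §II.5].

### Two lemmas

**Lemma 6.** Let A be bounded and self-adjoint on a Pontryagin space. Let G be a set of vectors such that $[A^jg,g']$ is real for all g, g′ ∈ G and j ≥ 0. If the vectors $A^jg$ span a dense subspace, then A commutes with a conjugation fixing G pointwise.

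*Proof.* On finite sums, set

$$X\sum c_{j,g}A^jg=\sum\bar c_{j,g}A^jg .$$

The Gram matrix of the vectors $A^jg$ is real. So if the sum on the left vanishes, the sum on the right is orthogonal to a dense subspace and also vanishes. Thus X is well defined, and [Xx,Xy] = [y,x]. By (K2) it extends boundedly. The identities X² = I and XA = AX extend by continuity. ∎

**Lemma 7.** Let A be either a self-adjoint operator on a Hilbert space or a bounded nilpotent self-adjoint operator on a Pontryagin space. For every vector v, some conjugation commutes with A and fixes v.

*Proof.* In the Hilbert case, represent A as multiplication by t on $\bigoplus L^2(\mu_i)$, with v equal to the function 1 in the first summand. Use complex conjugation.

In the nilpotent case, suppose first that A ≠ 0, and let m ≥ 2 be minimal with $A^m=0$. By polarization there is x with $[A^{m-1}x,x]\ne0$. The Gram matrix of $x,Ax,\dots,A^{m-1}x$ is antitriangular and invertible. Their span is therefore nondegenerate. It contains the nonzero neutral vector $A^{m-1}x$, so its orthogonal complement, which is invariant, has smaller negative index. If A = 0 and the negative index is positive, split off a negative line instead.

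By induction, the space is an orthogonal sum of an invariant Hilbert space and finitely many finite-dimensional cyclic subspaces. In a cyclic summand with generator x, the component of v has the form $A^aq(A)x$ with q(0) ≠ 0. The vector q(A)x is again a generator. Apply Lemma 6 with G = {q(A)x}, and take the direct sum of the resulting conjugations. ∎

### Proof of part (a)

We construct X on each summand in (K3).

On $\Pi_h$, use Lemma 7. By the canonical form for self-adjoint matrices in an indefinite inner product [10, Ch. 5], $\Pi_c$ is an orthogonal sum of spaces spanned by two Jordan chains $e_1,\dots,e_k$ and $f_1,\dots,f_k$. These belong to conjugate eigenvalues and satisfy

$$[e_i,e_j]=[f_i,f_j]=0,\qquad [e_i,f_j]=\delta_{i+j,k+1}.$$

The antilinear map exchanging $e_i$ and $f_i$ is the required conjugation.

On $\Pi_\lambda$, put A = H − λ and $L=L_\lambda$. We build a set G to which Lemma 6 applies.

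*Step 1: a vector dual to L°.* The space L° is finite-dimensional and invariant, and A is nilpotent on it. By (1), it consists of at most one Jordan chain. Let $z,Az,\dots,A^{r-1}z$ be a basis of L°, with $A^rz=0$. Choose $u\in\Pi_\lambda$ with $[A^{r-1}z,u]\neq0$. If r = 0, take u = 0.

The matrix $([A^{i+j}z,u])_{0\le i,j<r}$ is antitriangular and invertible. Hence the map

$$L^\circ\to\mathbb C^r,\qquad y\mapsto\big([A^jy,u]\big)_{0\le j<r} \tag{3}$$

is bijective.

*Step 2: the root subspace.* Use hats for classes and induced operators in L/L°. The functional $x\mapsto[A^rx,u]$ on L vanishes on L°. It therefore equals $[\hat x,v]$ for some v ∈ L/L°. By Lemma 7, there is a conjugation X₀ of L/L° that commutes with Â and fixes v.

By (3), every class fixed by X₀ has a representative x ∈ L with

$$[A^jx,u]=0\qquad(0\le j<r).$$

Let G₀ be the set of these representatives. Two vectors fixed by a conjugation have real pairing. So for x, x′ ∈ G₀, the numbers

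$$[A^jx,x']=[\hat A^j\hat x,\hat x']\quad(j\ge0),\qquad [A^jx,u]=[\hat A^{j-r}\hat x,v]\quad(j\ge r)$$

are real.

*Step 3: the nearby spectrum.* For n ≥ 1, let uₙ be the orthogonal projection of u onto Kₙ. Choose a conjugation of the Hilbert space Kₙ that commutes with A and fixes uₙ. Let Gₙ be its set of fixed vectors. For x, x′ ∈ Gₙ, both $[A^jx,x']$ and $[A^jx,u]=[A^jx,u_n]$ are real.

*Step 4: assembly.* Put $G=\{u\}\cup\bigcup_{n\ge0}G_n$. The spaces L, K₁, K₂, … are invariant and mutually orthogonal, and $[A^ju,u]$ is real. Thus all the pairings in Lemma 6 are real.

Suppose $y\in\Pi_\lambda$ is orthogonal to every $A^jg$. For n ≥ 1, Gₙ spans Kₙ, so y ∈ L. The classes of G₀ span L/L°, so y ∈ L°. Finally, (3) gives y = 0. The span is therefore dense, and Lemma 6 gives the conjugation on $\Pi_\lambda$. This completes the construction of X.

*The PT structure.* The operator X is antiunitary for the equivalent inner product

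$$\langle x,y\rangle_1=\langle x,y\rangle+\langle Xy,Xx\rangle .$$

Write [x,y] = ⟨η₁x,y⟩₁. Since X is a conjugation for both forms, it commutes with η₁. Take ⟨|η₁|x,y⟩₁ as the new inner product, and put 𝒫 = sgn η₁ and 𝒯 = 𝒫X. These are commuting involutions, respectively unitary and antiunitary. The metric is now 𝒫, so 𝒫H𝒫 = H\*. Since X commutes with H, also 𝒯H𝒯 = H\*.

Finally, E(Δ) is the strong limit, as ε ↓ 0, of

$$\frac1{2\pi i}\int_\Delta\big((H-t-i\varepsilon)^{-1}-(H-t+i\varepsilon)^{-1}\big)\,dt .$$

This operator commutes with X, which proves the assertion about 𝒞. ∎

### Proof of part (b)

If κ₋ ≤ 1, condition (1) follows from (K1). If κ₊ ≤ 1, replace η by −η. In finite dimensions, (1) holds because root subspaces at real eigenvalues are nondegenerate. Thus 3 ⇒ 1. The implication 1 ⇒ 2 is trivial.

For 2 ⇒ 3, equip Π = ℂ² ⊕ ℓ² ⊕ ℂ² with the form

$$[(a,f,b),(a',f',b')]=\langle a,b'\rangle+\langle f,f'\rangle+\langle b,a'\rangle ,$$

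which has κ₋ = 2. Let (vₙ) be the sequence of period four beginning with

$$(1,0),\quad(0,1),\quad(1,1),\quad(1,i).$$

On the standard basis of ℓ², define Deₙ = eₙ/n and Veₙ = vₙ/n. Then

$$H(a,f,b)=(Vf,\;Df+V^*b,\;0)$$

is compact and self-adjoint in Π. Its eigenspace at 1/n is spanned by ψₙ = (vₙ,eₙ,0).

For j = 1,…,4, let $R_j$ be the closed span of the ψₙ with n ≡ j (mod 4). Averages of these vectors converge to $(v_j,0,0)$. Hence

$$R_j=\mathbb Cv_j\oplus\ell^2(\{n\equiv j\})\oplus0,\qquad R_j\cap\ker H=\mathbb C\,(v_j,0,0).$$

A witness Y of (A) preserves each $R_j$ and ker H. It therefore induces an injective antilinear map of ℂ² preserving all four lines $\mathbb Cv_j$. The first three lines force this map to be a multiple of coordinatewise conjugation. But that sends (1,i) to a multiple of (1,−i), a contradiction.

If condition 3 fails, then, after changing the sign of η if necessary, the given space has an orthogonal summand isomorphic to Π. Extend H by zero. The same argument applies. ∎

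This example also shows that the bound 1 in (1) cannot be replaced by 2.

The same construction with ℂ in place of ℂ² and vₙ = 1 has κ₋ = 1, so part (a) applies to it. Its kernel meets the closed span of the other eigenvectors nontrivially. It is therefore neither spectral nor of Jordan type, and lies outside the earlier positive results.

## 3. Proof of Theorem 2

We may assume H = M as in (2). By the joint spectral theorem, represent $S_i$ and $B_i$ as multiplication by a complex function $s_i$ and a real function $b_i$.

Let K be coordinatewise complex conjugation. Let F reverse the coordinates in each $\mathbb C^{k_i}$. With $\bar M=KMK$, we have

$$M^*=F\bar MF. \tag{4}$$

Thus either (W) or (A) gives a bounded linear bijection Y with $YM=\bar MY$.

Let E(Δ) and Ē(Δ) be multiplication, in the i-th summand, by the indicators of $\{s_i\in\Delta\}$ and $\{\bar s_i\in\Delta\}$ respectively. Let Δ and Δ′ be disjoint compact subsets of ℂ.

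Each block of Ē(Δ′)YE(Δ) intertwines two bounded operators, each a normal operator plus a commuting nilpotent. Their spectra lie in Δ and Δ′. By the Sylvester–Rosenblum theorem, an intertwiner of bounded operators with disjoint spectra is zero. Inner regularity then gives Ē(Δ′)YE(Δ) = 0 for all disjoint Borel sets. Hence YE(Δ) = Ē(Δ)Y.

Split M = M₀ ⊕ M₊ ⊕ M₋ according to whether Im $s_i$ is zero, positive or negative. Taking Δ to be the open lower half-plane shows that M₋ is similar to $\bar M_+$. So M is similar to

$$M'=M_0\oplus M_+\oplus\bar M_+,\qquad\text{where }\bar M_0=M_0 .$$

Writing s for the function equal to $s_i$ on the i-th summand, define

$$\mathcal P(x,y,z)=(Fx,Fz,Fy),\qquad \mathcal T(x,y,z)=(FKx,FKy,FKz),$$

$$\mathcal C_\sigma(x,y,z)=(\sigma(s)x,y,z).$$

These are commuting isometric involutions, and $\mathcal C_\sigma$ commutes with M′. By (4), 𝒫M′𝒫 = M′\* = 𝒯M′𝒯. Transporting these operators and the inner product through the similarity gives the PT structure.

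For the last assertion, apply a similarity to make S normal. The factors in the polar decomposition N = U|N| commute with the spectral measure of S. Let 𝒦 be the initial space of U. Since N² = 0, the spaces U𝒦 and 𝒦 are orthogonal. On U𝒦 ⊕ 𝒦 ≅ 𝒦 ⊗ ℂ², we have

$$H=S|_{\mathcal K}\otimes I+|N|\big|_{\mathcal K}\otimes J_2 .$$

On the orthogonal complement, H = S. So H is of Jordan type. ∎

## 4. An obstruction on odd cycles

The *bound* of a witness Y is max(‖Y‖,‖Y⁻¹‖). For a matrix C and Q ∈ {W,P,A,X}, let $k_Q(C)$ be the infimum of the bounds of witnesses of (Q), with inf ∅ = ∞. For a pair of matrices, define $k_Q(D,C)$ using common witnesses.

For matrices, (W) implies (P). We show that this implication admits no bound independent of the dimension. The reason is that a Hermitian witness of small bound would require signs to alternate around an odd cycle.

Fix an odd n ≥ 3, and let Γ be the subgroup of order n of 𝕋 = ℝ/2πℤ. On ℓ²(Γ), define

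$$e_j(\gamma)=e^{ij\gamma},\qquad (U_\varphi x)(\gamma)=x(\gamma-\varphi),\qquad (Rx)(\gamma)=e^{n\cos\gamma}x(\gamma).$$

Let $\Lambda e_j=je_j$ for 1 ≤ j ≤ n, and put $C_n=R\Lambda R^{-1}$.

**Proposition 8.** We have

$$k_X(C_n)=1,\qquad k_W(C_n)\le e^\pi,\qquad k_P(C_n)^2\ge \frac{n}{\pi e^{\pi}} .$$

*Proof.* The antiunitary involution $x(\gamma)\mapsto\overline{x(-\gamma)}$ commutes with R and Λ. This gives the first assertion.

The equation $YC_n=C_n^*Y$ says that D = RYR commutes with Λ. Its solutions are therefore

$$Y=R^{-1}DR^{-1},\qquad D=\sum_{\varphi\in\Gamma}a(\varphi)U_\varphi . \tag{5}$$

The (γ, γ−φ) entry of Y is

$$a(\varphi)\exp\big(-n[\cos\gamma+\cos(\gamma-\varphi)]\big). \tag{6}$$

The point φ₀ = π + π/n belongs to Γ, and |cos γ + cos(γ−φ₀)| ≤ π/n. So $Y_0=R^{-1}U_{\varphi_0}R^{-1}$ is a weighted permutation with weights in $[e^{-\pi},e^\pi]$. This gives the second assertion.

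Now let Y be a Hermitian witness with bound k. Write each φ ∈ Γ as π + mπ/n, with m odd and −n < m ≤ n. Then

$$\cos\gamma+\cos(\gamma-\varphi)=2\cos\tfrac\varphi2\,\cos\big(\gamma-\tfrac\varphi2\big),\qquad \frac{|m|}n\le\big|\cos\tfrac\varphi2\big|\le\frac{\pi|m|}{2n}.$$

Every point of 𝕋 is within π/3 of Γ. So for some γ ∈ Γ we have cos γ + cos(γ−φ) ≤ −|m|/n. By (6),

$$|a(\varphi)|\le ke^{-|m|}.$$

The eigenvalues $d_j=\sum_\varphi a(\varphi)e^{-ij\varphi}$ of D are real, nonzero and n-periodic in j. Since $|1+e^{-i\varphi}|=2|\cos(\varphi/2)|$,

$$|d_j+d_{j+1}|\le\frac{\pi k}{n}\sum_{m\in\mathbb Z}|m|e^{-|m|}\le\frac{2\pi k}{n}.$$

Because n is odd, two consecutive $d_j$ have the same sign. Hence $\min_j|d_j|\le\pi k/n$.

The operator $Y^{-1}Y_0=RD^{-1}U_{\varphi_0}R^{-1}$ has spectral radius $\max_j|d_j|^{-1}$ and norm at most $ke^\pi$. Thus $n/(\pi k)\le ke^\pi$. ∎

**Proof of Theorem 5.** Choose tₙ > 0 decreasing so fast that the spectra of the tₙCₙ are disjoint and their trace norms have sum less than 1. Put

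$$T=I+\bigoplus_{n\ge3\text{ odd}}t_nC_n .$$

Then T is invertible. It is similar to T\*, since the numbers $k_W(C_n)$ are bounded.

Every intertwiner of T with T\* is block diagonal, because the spectra of the blocks are real and disjoint. Since $k_P(C_n)\to\infty$, T fails (P).

If T = AB with A and B self-adjoint, then A is surjective and hence invertible. Then A⁻¹T = B = T\*A⁻¹, so A⁻¹ witnesses (P). This is a contradiction. ∎

## 5. Proof of Theorem 3

**Lemma 9.** Let Q ∈ {W,P,A,X} and ε > 0.

(a) Let D be a real diagonal matrix. Suppose that ECE = E for the projection E onto each eigenspace of D. Put

$$M_\varepsilon(C)=\varepsilon I_2\otimes D+J_2\otimes C .$$

Then $k_Q(M_\varepsilon(C))\le k_Q(D,C)$, and the left side tends to the right side as ε → 0.

(b) For any square matrix C, put

$$N_\varepsilon(C)=\varepsilon J_3\otimes I+J_3^2\otimes C .$$

Then $k_Q(N_\varepsilon(C))\le k_Q(C)$, and the left side tends to the right side as ε → 0.

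*Proof.* Let F reverse the order of the blocks. A witness y for the original data gives a witness with the same bound for the block matrix. It is diag(y,…,y) in the antilinear cases and F·diag(y,…,y) in the linear cases. This proves the inequalities.

Conversely, let Y be a witness for the block matrix with bound at most k. In the antilinear cases put Z = Y and C′ = C. In the linear cases put Z = FY and C′ = C\*. Then Z intertwines the block matrix built from C with the one built from C′.

Both Z and Z⁻¹ are block upper triangular. In (a), this is because ECE = E implies that the eigenvectors span exactly the first coordinate space. In (b), the kernels of $N_\varepsilon$ and $N_\varepsilon^2$ are the first coordinate space and the sum of the first two.

The diagonal blocks of Z are equal. In (b), this follows from the (1,2) and (2,3) entries of the intertwining equation. In (a), the diagonal entries show that Z₁₁ and Z₂₂ commute with D. The (1,2) entry reads

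$$Z_{11}C-C'Z_{22}=\varepsilon(DZ_{12}-Z_{12}D).$$

Compressing by each E gives Z₁₁ = Z₂₂.

Call the common diagonal block y. It has bound at most k. The upper right entry of the intertwining equation gives

$$\|yC-C'y\|=O(\varepsilon k).$$

If Y = Y\*, comparison of its upper right and lower left blocks gives y = y\*. If Y is an antilinear involution, so is y.

Suppose such witnesses exist with a fixed k along a sequence ε → 0. A subsequential limit of the y's is then a witness for the original data with bound at most k. This proves the convergence. ∎

Define the *pattern* of a sequence of matrices (Bₘ) to be the set of Q for which $\sup_mk_Q(B_m)<\infty$. The zero sequence has pattern {W,P,A,X}. By Proposition 8, (Cₙ) has pattern {W,A,X}. Applying Lemma 9(a), with ε = 1/m, to the following pairs gives three more patterns.

**Pattern {A,X}.** Take D = diag(1,2) and C = I + J₂. Both are real. A linear witness for D is diagonal, and no invertible diagonal matrix intertwines C with C\*.

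**Pattern {W,P}.** Take

$$D=\operatorname{diag}(1,2,3),\qquad C=\begin{pmatrix}1&1&1\\1&1&i\\1&-i&1\end{pmatrix}.$$

Both are Hermitian. An antilinear map commuting with D has the form diag(α₁,α₂,α₃)K, where K is complex conjugation. Commutation with C forces α₁ = α₂ = α₃ and −iα₂ = iα₃. So the map is zero.

**Pattern {W,P,A}.** Put

$$q_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad q_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Take D = diag(1,2,3,4) ⊗ I₂. Let C be the Hermitian matrix with 2×2 blocks

$$C_{pp}=C_{1p}=I_2\quad(1\le p\le4),\qquad C_{23}=q_1,\quad C_{24}=q_2,\quad C_{34}=0 .$$

The antilinear maps commuting with D and C are the maps diag(θ,θ,θ,θ) with θ commuting with q₁ and q₂. One such θ is q₂K. Since q₁ and q₂ generate the full matrix algebra, every such θ equals cq₂K for a scalar c. Then θ² = −|c|²I. So a common witness of (A) exists, but none of (X) does.

Interleaving two sequences intersects their patterns. This yields the remaining four patterns {W,A}, {W}, {A} and ∅.

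Given a sequence (Bₘ), Lemma 9(b) lets us choose εₘ so that $N_m=N_{\varepsilon_m}(B_m)$ has the same pattern. We have Nₘ³ = 0. Multiplication by a positive scalar does not change $k_Q$, so we may also assume ‖Nₘ‖ ≤ 1/m. Put

$$H=\bigoplus_{m\ge1}(mI+N_m).$$

This operator has the form required in Theorem 3. Its m-th summand is the root subspace at m of both H and H\*, so every witness for H is block diagonal. Thus H satisfies (Q) exactly when Q belongs to the pattern. ∎

## 6. Proof of Theorem 4

### Reduction to Fourier multipliers

Let (ψₘ) be a Schauder basis, with biorthogonal vectors (ϕₘ) and partial sum projections Qₘ. The series

$$G=\sum_{m\ge1}\Big(\frac1m-\frac1{m+1}\Big)Q_m$$

converges in norm. Thus G is compact, with Gψₘ = ψₘ/m and G\*ϕₘ = ϕₘ/m. It is injective and has dense range. Hence H = G⁻¹ has compact resolvent and simple eigenvalues 1, 2, ….

A bounded linear bijection witnesses (W) for H exactly when it sends each ψₘ to a multiple of ϕₘ. A bounded antilinear bijection witnesses (A) exactly when it sends each ψₘ to a multiple of itself.

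By a *weight* we mean a continuous function w: 𝕋 → [0,∞] that takes the values 0 and ∞ only finitely often, with w and 1/w integrable. We use normalized Lebesgue measure and write ‖·‖_w for the norm of L²(w). The functions $e_j(\theta)=e^{ij\theta}$ have biorthogonal vectors $e_j/w$ in L²(w).

Put

$$[w]=\sup_I\big(\operatorname{avg}_Iw\big)\big(\operatorname{avg}_Iw^{-1}\big),$$

where I ranges over arcs. By the Hunt–Muckenhoupt–Wheeden theorem [11], if [w] < ∞ then $e_0,e_1,e_{-1},\dots$ is a Schauder basis of L²(w). Its basis constant is bounded in terms of [w] alone. The condition [w] < ∞ holds if w is comparable to $|\theta-\theta_0|^{\pm1/2}$ near each zero or pole θ₀.

For a sequence d, define $M_de_j=d_je_j$.

**Lemma 10.** Let w and w′ be weights with zero sets Z and Z′. Suppose $\|M_df\|_{w'}\le k\|f\|_w$ for all trigonometric polynomials f. Then there is a finite positive measure μ, concentrated on {φ : Z + φ ⊂ Z′}, such that along some sequence N → ∞,

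$$\frac1N\sum_{s=1}^Nd_s\overline{d_{s+l}}\longrightarrow\int e^{il\varphi}\,d\mu(\varphi)\qquad(l\in\mathbb Z).$$

*Proof.* Testing on $e_j$ shows that d is bounded. A diagonal argument gives a sequence along which all the limits exist. They form a positive definite sequence, so Herglotz's theorem supplies μ.

Apply the squared inequality to $e_sf$, average over s = 1,…,N, and pass to the limit. This gives

$$\iint|f(\theta-\varphi)|^2\,w'(\theta)\,d\mu(\varphi)\,d\theta\le k^2\int|f|^2w\,d\theta .$$

Every translate of a Fejér kernel has the form |f|². Therefore

$$\int w'(\theta+\varphi)\,d\mu(\varphi)\le k^2w(\theta)$$

for almost every θ. Let θ tend to z ∈ Z through such points. Fatou's lemma gives ∫w′(z+φ) dμ(φ) = 0. So z + φ ∈ Z′ for μ-almost every φ. Since Z is finite, the lemma follows. ∎

### The operator H₁

Let Z = {0, 1/2, 3/2} and

$$w(\theta)=\prod_{z\in Z}\Big|\tan\frac{\theta-z}2\Big|^{1/2}.$$

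Let H₁ be the operator associated with the exponential basis of L²(w).

Since w(θ+π) = 1/w(θ), the map

$$(\eta f)(\theta)=f(\theta+\pi)/w(\theta)$$

is a unitary involution of L²(w), and hence self-adjoint. It sends $e_j$ to $(-1)^je_j/w$. So it witnesses (P).

Suppose Y witnesses (A). Then $Ye_j=d_je_j$ with $\inf|d_j|>0$. Put $\check w(\theta)=w(-\theta)$. The map $f(\theta)\mapsto\overline{f(-\theta)}$ is antiunitary from $L^2(\check w)$ to L²(w) and fixes each $e_j$. Composing it with Y shows that $M_d:L^2(\check w)\to L^2(w)$ is bounded.

The three gaps of Z are distinct, and reflection reverses their cyclic order. So no rotation takes −Z into Z. Lemma 10 gives μ = 0. With l = 0, this contradicts $\inf|d_j|>0$.

### The operator H₂

For odd n ≥ 3, let b(θ) = log|cot(nθ/2)|. Let β be b/4 truncated to the interval [−2n,2n], and put

$$w_n(\theta)=\exp\big(-b(\theta)/4+\beta(\theta)\cos\theta\big).$$

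This weight has zeros on Γ and poles on Γ + π, where Γ is the group of Section 4.

*The basis constants are uniformly bounded.* We have |log wₙ| ≤ |b|/2 and

$$|\log w_n(\theta)-\log w_n(\theta')|\le\tfrac12|b(\theta)-b(\theta')|+2n|\theta-\theta'|.$$

Put $v=e^{b/2}$. On an arc of length at most 1/n,

$$\frac{w_n(\theta)}{w_n(\theta')}\le e^2\Big(\frac{v(\theta)}{v(\theta')}+\frac{v(\theta')}{v(\theta)}\Big).$$

Average in both variables and rescale by n. The product of the averages of wₙ and 1/wₙ is then at most $2e^2\,[\,|\cot(\theta/2)|^{1/2}]$.

On longer arcs, use $w_n^{\pm1}\le v+1/v$. The right side has period 2π/n and mean independent of n, so its averages on such arcs are uniformly bounded. Hence $\sup_n[w_n]<\infty$.

Interleave the exponential bases of the spaces L²(wₙ), preserving the order within each. The partial sum projections are orthogonal sums of uniformly bounded projections. So the result is a Schauder basis of $\bigoplus_nL^2(w_n)$. Let H₂ be the associated operator.

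*Properties (X) and (W) hold.* Each wₙ is even. So $f(\theta)\mapsto\overline{f(-\theta)}$, applied in each summand, witnesses (X).

Translation by π/n changes the signs of b and β. Hence

$$|\log w_n(\theta)+\log w_n(\theta+\pi/n)|=|\beta(\theta)|\,|\cos\theta-\cos(\theta+\pi/n)|\le2\pi .$$

The maps $f(\theta)\mapsto f(\theta-\pi/n)/w_n(\theta)$ therefore have bound at most $e^\pi$. They send $e_j$ to multiples of $e_j/w_n$, so their direct sum witnesses (W).

*Property (P) fails.* Suppose there is a Hermitian witness with bound k. On the n-th summand it sends $e_j$ to $d_je_j/w_n$ with $d_j$ real. Therefore

$$k^{-1}\|f\|_{w_n}\le\|M_df\|_{1/w_n}\le k\|f\|_{w_n} \tag{7}$$

for all trigonometric polynomials f.

The measure of Lemma 10 is concentrated on Γ + π, where $e^{in\varphi}=-1$. So along a subsequence,

$$\frac1N\sum_{s=1}^N|d_s+d_{s+n}|^2\to0 .$$

Consequently, for each L there is $s_L$ with

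$$\sum_{|j|\le L}|d_{s_L+j}+d_{s_L+j+n}|^2<1/L .$$

Translates of d satisfy (7), because multiplication by $e_s$ is isometric in both norms. Pointwise limits of translates also satisfy (7). Taking a pointwise convergent subsequence of the translates by $s_L$, we may thus assume that $d_{j+n}=-d_j$ for all j.

Now $(-1)^jd_j$ is real and n-periodic. It is the eigenvalue sequence of a Hermitian operator $D=\sum a(\varphi)U_\varphi$ on ℓ²(Γ), and

$$(M_df)(\theta)=\sum_{\varphi\in\Gamma}a(\varphi)f(\theta-\pi-\varphi).$$

By uniform approximation, (7) extends to continuous f.

For γ ∈ Γ and sufficiently small t,

$$w_n(\gamma+t)=|\tan(nt/2)|^{1/4}e^{2n\cos(\gamma+t)},$$

$$w_n(\gamma+\pi+t)^{-1}=|\tan(nt/2)|^{1/4}e^{-2n\cos(\gamma+t)}.$$

Given x ∈ ℓ²(Γ), take $f(\theta)=\sum_\gamma x(\gamma)\chi(\theta-\gamma)$, where χ is a narrow tent function centered at 0. Then

$$(M_df)(\theta)=\sum_\gamma(Dx)(\gamma)\,\chi(\theta-\gamma-\pi).$$

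Square (7), divide by $\int\chi(t)^2|\tan(nt/2)|^{1/4}dt$, and shrink the support of χ to {0}. We obtain

$$k^{-1}\|Rx\|\le\|R^{-1}Dx\|\le k\|Rx\| .$$

By (5), R⁻¹DR⁻¹ is a Hermitian witness for Cₙ with bound at most k. Proposition 8 gives $k^2\ge n/(\pi e^\pi)$ for every odd n ≥ 3, which is impossible. ∎

## References

1. A. Mostafazadeh, *Pseudo-Hermiticity and generalized PT- and CPT-symmetries*, J. Math. Phys. 44 (2003); arXiv:math-ph/0209018.
2. G. Scolarici and L. Solombrino, *On the pseudo-Hermitian nondiagonalizable Hamiltonians*, J. Math. Phys. 44 (2003).
3. A. Blasi, G. Scolarici and L. Solombrino, *Pseudo-Hermitian Hamiltonians, indefinite inner product spaces and their symmetries*, arXiv:quant-ph/0310106.
4. N. İnce, H. Mermer and A. Mostafazadeh, *Pseudo-Hermiticity, anti-pseudo-Hermiticity, and generalized parity-time-reversal symmetry at exceptional points*, arXiv:2503.17687.
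5. P. Siegl, *The non-equivalence of pseudo-Hermiticity and presence of antilinear symmetry*, Pramana 73 (2009).
6. A. Mostafazadeh, *Is weak pseudo-Hermiticity weaker than pseudo-Hermiticity?*, J. Math. Phys. 47 (2006), 092101; arXiv:quant-ph/0605110.
7. H. Radjavi and J. P. Williams, *Products of self-adjoint operators*, Michigan Math. J. 16 (1969).
8. J. Bognár, *Indefinite Inner Product Spaces*, Springer, 1974.
9. H. Langer, *Spectral functions of definitizable operators in Krein spaces*, Lecture Notes in Math. 948, Springer, 1982, 1–46.
10. I. Gohberg, P. Lancaster and L. Rodman, *Indefinite Linear Algebra and Applications*, Birkhäuser, 2005.
11. R. Hunt, B. Muckenhoupt and R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973).
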